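\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cH}{\mathcal H}
\newcommand{\ka}{\mathsf a}
\newcommand{\kb}{\mathsf b}
\newcommand{\kr}{\mathsf r}
\newcommand{\kw}{\mathsf w}

\begin{document}
\title{Poisson Channels and Two-Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Poisson channel turns Poisson states into Poisson states and thereby
induces a map between intensity operators. With no assumption that the
channel treats the objects one at a time, I prove that this map is
always a constant background plus a 2-positive linear map. Conversely,
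I prove that every 2-positive map that strictly decreases the trace is
realized exactly by a Poisson channel, after the addition of a
background whose dependence on the dimensions is polynomial. Complete
positivity is forced if the loss or the background is absent, but not
otherwise. I also give a necessary and sufficient condition that covers
every affine map, and I find the exact minimum background for a family
of qutrit maps that are not completely positive.
\end{abstract}

\section{Introduction}

Rare and independent quantum objects, such as the photons from a faint
thermal source \cite{tnl}, can be described by one unnormalized
operator $\Gamma$, the intensity operator. Tsang \cite{tsang21}
introduced the corresponding Poisson states and expressed their main
information quantities in terms of $\Gamma$. The formalism has since
been applied to semiparametric estimation \cite{tsang26}.
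Reference~\cite{tsang21} also defined Poisson channels. It showed that
a \emph{local} one, which acts on each temporal mode separately, applies
a completely positive map to $\Gamma$ and adds a background. This is
the quantum form of the thinning, displacement, and superposition of
Poisson processes \cite{kingman}. A general theory of Poisson channels
was left as an open problem. Chen and Junge \cite{chen} have constructed
Poisson states on von Neumann algebras and lifted maps to them, and
their maps are again completely positive.

Here I remove the locality assumption. The map on $\Gamma$ remains
affine, but its linear part need only be 2-positive, and in the presence
of loss all 2-positive maps occur (Theorem~\ref{thm_main}). As soon as
the input and output objects have three or more levels, collective
processing therefore yields Poisson channels that no local channel can
imitate. To my knowledge, no such channel was known.

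Two other lines of work are close to this one. Dong, Quintino, Soeda,
and Murao \cite{dong} showed that many copies of a state can be
converted exactly to \emph{one} copy of its image under any map in the
interior of the positive cone. My use of symmetrized Choi operators
follows theirs, but a Poisson channel must get the joint state of
arbitrarily many outputs right. In complex geometry, Catlin and
D'Angelo \cite{catlin} proved that high powers of a Hermitian kernel on
a compact manifold are positive-definite if the kernel obeys a strict
Cauchy--Schwarz inequality; see also Refs.~\cite{varolin,tan}. I borrow
their strategy of showing that an integral operator nearly reproduces
holomorphic functions. Their theorem does not apply here, since the
space is not compact and the 2-positivity need not be strict, so I prove
the required estimate directly.

\section{\label{sec_def}Poisson states and Poisson channels}

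Let $\cH$ and $\cH'$ be the Hilbert spaces of one input object and one
output object, with finite dimensions $d$ and $d'$. I use the Fock-space
form of the Poisson state \cite[Appendix~B]{tsang21},
\begin{align}
\rho(\Gamma) &= e^{-\tr\Gamma}\bigoplus_{l=0}^\infty
\frac{\Gamma^{\otimes l}}{l!}
\quad\textrm{on}\quad \bigoplus_{l=0}^\infty\cH^{\otimes l},
& \Gamma&\ge0.
\label{state}
\end{align}
A trace-preserving completely positive (TPCP) map $\Phi$ is a
\emph{Poisson channel} if
\begin{align}
\Phi[\rho(\Gamma)] &= \rho[\tilde\Phi(\Gamma)]
\quad\textrm{for all }\Gamma\ge0,
\label{channel}
\end{align}
for some map $\tilde\Phi$ into the positive-semidefinite operators on
$\cH'$. I call such a $\tilde\Phi$ \emph{realizable}.

The main text of Ref.~\cite{tsang21} works instead with $M$ temporal
modes in the state
\begin{align}
\rho_M(\Gamma) &= \left[\left(1-\frac{\tr\Gamma}{M}\right)\tau_0
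\oplus\frac{\Gamma}{M}\right]^{\otimes M},
\end{align}
where $\tau_0$ is the vacuum, and lets $M\to\infty$. The two pictures
give the same class of maps.

\begin{proposition}
\label{prop_limit}
$\tilde\Phi$ is realizable if and only if there are TPCP maps $\Phi_M$
such that
$\|\Phi_M[\rho_M(\Gamma)]-\rho_M[\tilde\Phi(\Gamma)]\|_1\to0$ for every
$\Gamma\ge0$.
\end{proposition}

The proof is in Appendix~\ref{app_proofs}. The definition in
Ref.~\cite[Sec.~5]{tsang21}, where the output is exactly
$\rho_M(\Gamma_M'')$ with $\Gamma_M''\to\tilde\Phi(\Gamma)$, is a
special case of this condition.

For a Hermiticity-preserving linear map $L$ from the operators on $\cH$
to those on $\cH'$, define the Choi operator and the \emph{loss
operator} by
\begin{align}
J &\equiv \sum_{j,k}\ket j\bra k\otimes L(\ket j\bra k),
&
A &\equiv I-\tr_{\cH'}J.
\end{align}
They satisfy $\tr[ZL(\Gamma)]=\tr[J(\Gamma^\top\otimes Z)]$ and
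$\tr\Gamma-\tr L(\Gamma)=\tr(A\Gamma^\top)$. Thus $A\ge0$ says that $L$
does not increase the trace, and $A>0$ says that every input suffers
some loss. The map $L$ is $k$-positive if $L\otimes\mathrm{id}_k$ is
positive. This holds if and only if $\bra vJ\ket v\ge0$ for every $v$
that is a sum of $k$ product vectors \cite{terhal}. It is completely
positive if and only if $J\ge0$ \cite{watrous}. A norm $\|\cdot\|$
without a subscript, applied to an operator, is the operator norm.

A kernel $K(z,z')$ is \emph{positive-definite}, written $K\succeq0$, if
every finite matrix $[K(z_j,z_k)]$ is positive-semidefinite. Sums,
products, and pointwise limits of such kernels are positive-definite.

\section{\label{sec_structure}Structure of Poisson channels}

The main result is the following.

\begin{theorem}
\label{thm_main}
Let $\nu\equiv d^2+d'^2$. There is a universal constant $\kappa$ for
which the following statements hold.
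\begin{enumerate}
\item[(i)] Every realizable map has the form
\begin{align}
\tilde\Phi(\Gamma) &= B+L(\Gamma),
\label{affine}
\end{align}
where $B\ge0$ and $L$ is a 2-positive linear map with $A\ge0$.
\item[(ii)] If $L$ is 2-positive and $A>0$, then Eq.~(\ref{affine}) is
realizable whenever
\begin{align}
B &\ge \kappa\nu^9\,\|J\|\,\|A^{-1}\|\,I.
\label{background}
\end{align}
\item[(iii)] If $A\ge0$ and $B\ge0$, and one of them has rank at most
one, then Eq.~(\ref{affine}) is realizable if and only if $L$ is
completely positive.
\end{enumerate}
In particular, a strictly trace-decreasing linear map is the linear part
of a Poisson channel if and only if it is 2-positive.
\end{theorem}

I prove the theorem through four propositions. The first one removes the
locality assumption from Ref.~\cite[Proposition~11]{tsang21}. It needs
Poisson outputs only for an open set of inputs, which may be arbitrarily
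faint.

\begin{proposition}
\label{prop_affine}
Let $\Phi$ be a TPCP map such that $\Phi[\rho(\Gamma)]$ is a Poisson
state for every $\Gamma$ in a nonempty open set $\mathcal O$ of
positive-definite operators. Then $\Phi$ is a Poisson channel, and
$\tilde\Phi$ is given by Eq.~(\ref{affine}) with $B\ge0$, $L$ positive,
and $A\ge0$.
\end{proposition}
\begin{proof}
Equation~(\ref{state}) defines an entire trace-class function of a
complex matrix $\Gamma$, with
$\|\rho(\Gamma)\|_1\le\exp(2\|\Gamma\|_1)$. For $0\le Y\le I$ on $\cH'$,
define
\begin{align}
F_Y(\Gamma) &\equiv \tr\Big\{\Big[\bigoplus_m(I-Y)^{\otimes m}\Big]
\Phi[\rho(\Gamma)]\Big\}.
\end{align}
This function is entire and obeys $|F_Y|\le\exp(2\|\Gamma\|_1)$. On
$\mathcal O$ it equals $\exp[-\tr Y\tilde\Phi(\Gamma)]$. Hence
\begin{align}
F_Y &= (F_{Y/k})^k,\qquad k=1,2,\dots,
\end{align}
on $\mathcal O$, and therefore everywhere by the identity theorem. The
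order of a zero of $F_Y$ would be divisible by every $k$, so $F_Y$ has
no zeros. Write $F_Y=e^{g}$ with $g$ entire. Then
$\real g\le2\|\Gamma\|_1$, and the Borel--Carath\'eodory inequality on
each complex line through the origin shows that $g$ is affine.

It follows that $\tr Y\tilde\Phi(\Gamma)=-\real g(\Gamma)$ is affine on
$\mathcal O$ for every $Y$. Thus Eq.~(\ref{affine}) holds on
$\mathcal O$ with a Hermitian $B$ and a Hermiticity-preserving $L$. Both
sides of $\Phi[\rho(\Gamma)]=\rho[B+L(\Gamma)]$ are entire, so they
agree for all $\Gamma$. Positivity of the one-object block gives
$B+L(\Gamma)\ge0$ for all $\Gamma\ge0$, so $B\ge0$ and $L$ is positive.

Finally, $e^{\tr\Gamma}$ times the probability of a vacuum output is
$\exp[-\tr B+\tr(A\Gamma^\top)]$. Its linear term
$e^{-\tr B}\tr(A\Gamma^\top)$ is the weight that $\Phi$ transfers from
the one-object input $\Gamma$ to the vacuum. This is nonnegative, so
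$A\ge0$.
\end{proof}

The next task is to decide which pairs $(B,L)$ occur. Let
$\mathcal A_{lm}$ be the algebra of operators on
$\cH^{\otimes l}\otimes\cH'^{\otimes m}$ that commute with the
permutations of the $l$ inputs and with those of the $m$ outputs. It is
spanned by the operators $\Theta^{\otimes l}\otimes Z^{\otimes m}$
\cite[Chap.~7]{watrous}. A polynomial $p(\Theta,Z)$ in two complex
matrices, homogeneous of degrees $(l,m)$, can therefore be written as
\begin{align}
p(\Theta,Z) &= \tr\big[C(\Theta^{\otimes l}\otimes Z^{\otimes m})\big]
\label{poly}
\end{align}
with a unique $C\in\mathcal A_{lm}$. Let $z=(U,X)$ range over pairs of
operators on $\cH$ and $\cH'$.

\begin{lemma}
\label{lem_block}
For $p$ and $C$ related by Eq.~(\ref{poly}), the following are
equivalent.
\begin{enumerate}
\item[(a)] Some completely positive map $\Lambda$ satisfies
$\tr[Z^{\otimes m}\Lambda(\Gamma^{\otimes l})]=p(\Gamma^\top,Z)$ for all
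$\Gamma$ and $Z$.
\item[(b)] $C\ge0$.
\item[(c)] The kernel $p(U^\dagger U',X^\dagger X')$ is
positive-definite.
\end{enumerate}
\end{lemma}

The short proof is in Appendix~\ref{app_proofs}. To state the criterion,
call a set of disjoint pairs $(i,j)$, with $i$ one of $l$ inputs and $j$
one of $m$ outputs, a \emph{matching}. Define
\begin{align}
C_{lm} &\equiv \sum_{\textrm{matchings }\mathcal M}\
\prod_{(i,j)\in\mathcal M}J_{ij}
\prod_{i\textrm{ unmatched}}A_i\prod_{j\textrm{ unmatched}}B_j,
\label{Clm}
\\
S(z,z') &\equiv \tr(AU^\dagger U')+\tr(BX^\dagger X')
+\tr\big[J(U^\dagger U'\otimes X^\dagger X')\big],
\label{S}
\end{align}
where the subscripts indicate the tensor factors acted upon. For
example, $C_{11}=J+A\otimes B$.

\begin{proposition}
\label{prop_criterion}
Let $A\ge0$ and $B\ge0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Gamma\mapsto B+L(\Gamma)$ is realizable.
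\item[(b)] $C_{lm}\ge0$ for all $l$ and $m$.
\item[(c)] $e^{S}\succeq0$.
\end{enumerate}
When they hold, a realization is obtained by measuring the object number
$l$ and applying the channel whose block with $m$ outputs has the Choi
operator $e^{-\tr B}C_{lm}/m!$.
\end{proposition}
\begin{proof}
Let $p_{lm}$ be the part of degrees $(l,m)$ of
$\exp\{\tr(A\Theta)+\tr(BZ)+\tr[J(\Theta\otimes Z)]\}$. There are
$l!m!/[k!(l-k)!(m-k)!]$ matchings with $k$ pairs, so the operator
associated with $p_{lm}$ is $C_{lm}/(l!m!)$. Let $\Lambda_{lm}$ be the
block of a channel $\Phi$ from $l$ inputs to $m$ outputs. Multiply
Eq.~(\ref{channel}) by $e^{\tr\Gamma}$, pair it with $Z^{\otimes m}$,
and compare the terms of degree $l$ in $\Gamma$. The result is
\begin{align}
\frac1{l!}\tr\big[Z^{\otimes m}\Lambda_{lm}(\Gamma^{\otimes l})\big]
&= e^{-\tr B}p_{lm}(\Gamma^\top,Z).
\label{blocks}
\end{align}
By Lemma~\ref{lem_block}, (a) implies (b).

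Given (b), define $\Lambda_{lm}$ by the stated Choi operator, so that
Eq.~(\ref{blocks}) holds. Setting $Z=I$ and summing over $m$ gives
$\sum_m\tr\Lambda_{lm}(\Gamma^{\otimes l})=(\tr\Gamma)^l$. The
positive series $\sum_m\Lambda_{lm}^\dagger(I)$ thus converges, is
permutation-invariant, and agrees with $I$ on every
$\Gamma^{\otimes l}$, so it equals $I$. The resulting map is TPCP. Its
output blocks are permutation-invariant and are therefore determined by
Eq.~(\ref{blocks}). This proves (a).

Lastly, $e^S=\sum_{l,m}p_{lm}(U^\dagger U',X^\dagger X')$, so (b)
implies (c). Each term can be extracted from $e^S$ by multiplying $U$,
$X$, $U'$, and $X'$ by phases and taking the corresponding Fourier
coefficient in both arguments. This operation preserves
positive-definiteness, so (c) implies (b).
\end{proof}

If $J\ge0$, every term in Eq.~(\ref{Clm}) is positive-semidefinite, and
the completely positive maps are recovered. In general only the sum has
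to be positive.

\begin{proposition}
\label{prop_necessary}
If $\Gamma\mapsto B+L(\Gamma)$ is realizable, then $L$ is 2-positive. If
in addition $\rank A\le1$ or $\rank B\le1$, then $L$ is completely
positive.
\end{proposition}
\begin{proof}
Restrict $e^S$ to $U=\ket1\bra u$ and $X=\ket1\bra x$, and take the
complex conjugate. This gives the positive-definite kernel
\begin{align}
\exp\big(\bra uA\ket{u'}+\bra xB\ket{x'}
+\bra{u\otimes x}J\ket{u'\otimes x'}\big).
\label{vector_kernel}
\end{align}
The nonnegativity of its $2\times2$ determinants reads
\begin{align}
\bra{u-u'}A\ket{u-u'}+\bra{x-x'}B\ket{x-x'}+\bra vJ\ket v&\ge0,
& v&\equiv u\otimes x-u'\otimes x'.
\end{align}
Multiply all four vectors by $s$, divide by $s^4$, and let $s\to\infty$.
Then $\bra vJ\ket v\ge0$, which is 2-positivity.

Suppose that $\rank B\le1$. Write
$\bra xB\ket{x'}=b\,\ell(x)^*\ell(x')$ with $b\ge0$ and a nonzero linear
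functional $\ell$. Take points $(u_j,x_j)$, $j=0,\dots,n$, with
$\ell(x_j)=1$ and $u_0=0$, and put
$H_{jk}\equiv\bra{u_j\otimes x_j}J\ket{u_k\otimes x_k}$. Evaluate
Eq.~(\ref{vector_kernel}) at $(\sqrt t\,u_j/s,\,sx_j)$, divide by
$e^{bs^2}$, and let $s\to\infty$. The matrix $[\exp(tH_{jk})]$ is then
positive-semidefinite for all $t>0$. Differentiating at $t=0$ gives
$\sum_{j,k}c_j^*c_kH_{jk}\ge0$ whenever $\sum_jc_j=0$. The coefficient
$c_0$ does not enter the quadratic form, so $c_1,\dots,c_n$ are
arbitrary. The vectors $u\otimes x$ with $\ell(x)=1$ span
$\cH\otimes\cH'$, and hence $J\ge0$. The case $\rank A\le1$ is
symmetric.
\end{proof}

The converse rests on the next lemma, which is proved in
Appendix~\ref{app_kernel}. Inner products and Hermitian forms are
antilinear in the first argument.

\begin{lemma}
\label{lem_kernel}
There is a universal constant $\kappa$ with the following property. Let
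$V_1$ and $V_2$ be nonzero Hilbert spaces with
$\dim V_1+\dim V_2=\nu<\infty$. Let $h$ be a Hermitian form on
$V_1\otimes V_2$, of norm at most $1/(\kappa\nu^9)$, such that
$h(v,v)\ge0$ whenever $v$ is a sum of two product vectors. Then
\begin{align}
\exp\big[\langle u,u'\rangle+\langle x,x'\rangle
+h(u\otimes x,u'\otimes x')\big]
\end{align}
is a positive-definite kernel on $V_1\oplus V_2$.
\end{lemma}

\begin{proposition}
\label{prop_exist}
Let $L$ be 2-positive, $A>0$, $B>0$, and
$\hat J\equiv(A\otimes B)^{-1/2}J(A\otimes B)^{-1/2}$. If
$\|\hat J\|\le1/(\kappa\nu^9)$ with $\nu=d^2+d'^2$, then
$\Gamma\mapsto B+L(\Gamma)$ is realizable.
\end{proposition}
\begin{proof}
Let $V_1$ and $V_2$ be the operators on $\cH$ and $\cH'$, with the
Hilbert--Schmidt inner product. The substitutions $U\to UA^{-1/2}$ and
$X\to XB^{-1/2}$ turn Eq.~(\ref{S}) into
\begin{align}
&\langle U,U'\rangle+\langle X,X'\rangle+h(U\otimes X,U'\otimes X'),
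& h(W,W')&\equiv\tr(\hat JW^\dagger W').
\end{align}
The norm of $h$ is $\|\hat J\|$. For $W=U_1\otimes X_1+U_2\otimes X_2$,
\begin{align}
h(W,W)&=\sum_{j,k}\bra{v_{jk}}\hat J\ket{v_{jk}},
&
\ket{v_{jk}}&\equiv\sum_{i=1}^2U_i^\dagger\ket j\otimes X_i^\dagger\ket k.
\end{align}
Each $(A\otimes B)^{-1/2}v_{jk}$ is a sum of two product vectors, so
$h(W,W)\ge0$. Lemma~\ref{lem_kernel} gives $e^S\succeq0$, and
Proposition~\ref{prop_criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Part (i) combines Propositions~\ref{prop_affine} and
\ref{prop_necessary}. Part (iii) follows from
Propositions~\ref{prop_criterion} and \ref{prop_necessary}. Part (ii) is
trivial for $L=0$. Otherwise Eq.~(\ref{background}) gives $B>0$ and
$\|\hat J\|\le\|J\|\|A^{-1}\|\|B^{-1}\|\le1/(\kappa\nu^9)$, so
Proposition~\ref{prop_exist} applies.
\end{proof}

\section{\label{sec_local}Poisson channels versus local channels}

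Local channels have a completely positive $L$
\cite[proof of Proposition~11]{tsang21}. Conversely, any such $L$ with
$A\ge0$ is obtained locally, with any background: in each mode, apply
$L$ to an object, send the remaining weight to the vacuum, and replace
an input vacuum by $(1-\tr B/M)\tau_0\oplus B/M$. If $\min(d,d')\le2$,
then 2-positivity implies complete positivity, and
Theorem~\ref{thm_main} shows that local channels already produce every
realizable map. In higher dimensions they do not.

The usual argument for complete positivity attaches a reference system,
and it is not contradicted here. Suppose that each object carries an
additional $k$-level degree of freedom. For $A>0$,
Theorem~\ref{thm_main} says that $L\otimes\mathrm{id}_k$ is realizable
with some background if and only if $L$ is $2k$-positive. Complete
positivity returns when all $k$ are required.

For a uniform loss, one number governs the trade-off between loss and
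background.

\begin{proposition}
\label{prop_threshold}
For each positive trace-preserving map $L$ there is a
$\beta(L)\in[0,\infty]$ such that, for all $0<\eta<1$ and $b\ge0$,
\begin{align}
\Gamma\mapsto\eta L(\Gamma)+bI\ \textrm{ is realizable}
\quad\Longleftrightarrow\quad b\ge\frac{\eta}{1-\eta}\beta(L).
\label{threshold}
\end{align}
It vanishes if and only if $L$ is completely positive, and it is finite
if and only if $L$ is 2-positive. In the latter case
$-\lambda_{\min}(J)\le\beta(L)\le\kappa\nu^9\|J\|$.
\end{proposition}
\begin{proof}
The loss operator of $\eta L$ is $(1-\eta)I$. After the substitutions
$U\to U/\sqrt{1-\eta}$ and $X\to X\sqrt{(1-\eta)/\eta}$,
Eq.~(\ref{S}) becomes
\begin{align}
&\tr U^\dagger U'+\beta\tr X^\dagger X'
+\tr\big[J(U^\dagger U'\otimes X^\dagger X')\big],
&\beta&\equiv\frac{1-\eta}{\eta}b.
\label{scaled}
\end{align}
The set of $\beta\ge0$ for which the exponential of this kernel is
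positive-definite is closed. It is also closed upwards, since
$\exp(\beta'\tr X^\dagger X')\succeq0$ for $\beta'\ge0$. Let $\beta(L)$
be its minimum, or $\infty$ if it is empty. The block of degrees $(1,1)$
requires $J+\beta I\ge0$. The other claims follow from
Theorem~\ref{thm_main}.
\end{proof}

The upper bound is a worst-case estimate, and the true threshold can be
small.

\begin{example}
\label{exa_choi}
Take $d=d'=3$ and the trace-preserving maps \cite{choi,tomiyama}
\begin{align}
L_t(\Gamma)&=\frac{I\tr\Gamma-t\Gamma}{3-t},
&J&=\frac{I-t\ket\Omega\bra\Omega}{3-t},
&\ket\Omega&\equiv\sum_{j=1}^3\ket j\otimes\ket j,
\end{align}
with $0\le t\le1$. For $k\le3$, $L_t$ is $k$-positive if and only if
$t\le1/k$. Hence $\beta(L_t)$ is zero for $t\le1/3$, positive and finite
for $1/3<t\le1/2$, and infinite for $t>1/2$. Appendix~\ref{app_example}
shows, without using Lemma~\ref{lem_kernel}, that the lower bound in
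Proposition~\ref{prop_threshold} is attained on an interval:
\begin{align}
\beta(L_t)&=\frac{3t-1}{3-t},\qquad \frac13\le t\le\frac9{25}.
\label{exact}
\end{align}
For instance, $t=9/25$ and $\eta=1/2$ give the realizable map
\begin{align}
\tilde\Phi(\Gamma)&=\frac{25\,I\tr\Gamma-9\,\Gamma}{132}+\frac{I}{33}.
\end{align}
Its linear part is not completely positive. The background contains
$1/11$ of an object on average, and no smaller multiple of $I$ suffices.
\end{example}

Appendix~\ref{app_example} establishes two further facts about this
family. First, the effect is not an artifact of the limit. If $t$ lies
in the range of Eq.~(\ref{exact}) and $b$ is strictly above the
threshold, then for every large finite $M$ there is a TPCP map with
\begin{align}
\Phi_M[\rho_M(\Gamma)]&=\rho_M\!\left[\eta L_t(\Gamma)
+\left(1-\frac{\tr\Gamma}M\right)bI\right]
\label{finiteM}
\end{align}
exactly, for all $\Gamma\ge0$ with $\tr\Gamma\le M$. These are Poisson
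channels in the literal sense of Ref.~\cite{tsang21}, and for $t>1/3$
they cannot be local.

Second, Poisson states behave differently from states with a fixed
object number. Although $\beta(L_{1/2})<\infty$, there is no $k\ge1$ for
which a channel maps $\tau^{\otimes k}$ to $L_{1/2}(\tau)^{\otimes k}$
for all density operators $\tau$. Theorem~\ref{thm_main}(ii) therefore
cannot be obtained by applying $L$ to a fixed number of surviving
objects. Positivity appears only in the sum over matchings.

\section{Conclusion}

Poisson channels act affinely on intensity operators whether or not they
are local. Their linear parts are 2-positive and trace-nonincreasing,
and every map of that kind occurs once it is multiplied by any
$\eta<1$. This answers the question raised in Ref.~\cite{tsang21} for
finite-dimensional objects, and it gives 2-positivity a physical
meaning: it is the condition under which a map can be applied exactly to
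a Poisson state at the price of loss and background.

Some questions remain. If $A$ is singular but has rank at least two,
Proposition~\ref{prop_criterion} is still necessary and sufficient, but
I have not reduced it to a finite condition on $L$. I have not optimized
the power of $\nu$ in Eq.~(\ref{background}), and I do not know
$\beta(L_t)$ for $9/25<t\le1/2$. The channels are specified by their
Choi operators, and efficient circuits for them have yet to be found.

\appendix

\section{\label{app_kernel}Proof of Lemma~\ref{lem_kernel}}

\paragraph{Notation.}
Put $\delta^2\equiv1/(\kappa\nu^9)$ and $h[v]\equiv h(v,v)$. For
$z=(u,x)$ and $\zeta=(\omega,\xi)$ in $V_1\oplus V_2\cong\mathbb C^\nu$,
let
\begin{align}
Q(z)&\equiv u\otimes x,&Q(z,\zeta)&\equiv u\otimes\xi+\omega\otimes x.
\end{align}
Then $Q(z+\zeta)=Q(z)+Q(z,\zeta)+Q(\zeta)$,
$|Q(\zeta)|\le|\zeta|^2/2$, and $|Q(z,\zeta)|\le|z||\zeta|$. In this
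appendix, define
\begin{align}
S(z,w)&\equiv\langle z,w\rangle+h(Q(z),Q(w)),
\qquad\varphi(z)\equiv S(z,z)\ge|z|^2,
\\
D(z,w)&\equiv\varphi(z)+\varphi(w)-2\real S(z,w)
=|w-z|^2+h[Q(w)-Q(z)]\ge|w-z|^2,
\\
g_z(\zeta',\zeta)&\equiv\langle\zeta',\zeta\rangle
+h(Q(z,\zeta'),Q(z,\zeta)),
\qquad\|\zeta\|_z^2\equiv g_z(\zeta,\zeta)\ge|\zeta|^2.
\end{align}
The symmetric function $D$ is Calabi's diastasis \cite{calabi} for the
metric $g$. Let $d\mu(z)\equiv\pi^{-\nu}\det g_z\,dz$, where $dz$ is the
Lebesgue measure. For a holomorphic polynomial $f$, let
\begin{align}
\hat f&\equiv fe^{-\varphi/2}\in L^2(\mu),
&Tf(z)&\equiv\int e^{S(w,z)}f(w)e^{-\varphi(w)}\,d\mu(w).
\end{align}
The goal is to show that $Tf$ is close to $f$. Fix
\begin{align}
r&\equiv10\sqrt\nu,&R_1&\equiv\nu r,&R_2&\equiv(\nu+1)r,
&\theta&\equiv\delta R_2^3\le15^3/\sqrt\kappa.
\end{align}
All constants implied by $O(\cdot)$ are universal, and $\kappa$ is taken
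large enough that $\theta$ is below a universal constant. Note that
$\nu\ge2$ and $\nu\delta R_2\le\theta$.

\paragraph{Step 1: geometry.}
Let $w=z+\zeta$ and $D=D(z,w)$. Every vector in
$\operatorname{span}\{u,\omega\}\otimes\operatorname{span}\{x,\xi\}$ is
a sum of two product vectors, so $h$ is positive-semidefinite on this
subspace. The subspace contains $Q(z,\zeta)$ and $Q(\zeta)$. The
triangle and Cauchy--Schwarz inequalities there give
\begin{align}
\big|\sqrt D-\|\zeta\|_z\big|&\le h[Q(\zeta)]^{1/2}
\le\frac\delta2|\zeta|^2\le\frac\delta2\min\{D,\|\zeta\|_z^2\},
\label{dist}
\\
|h(Q(z,\zeta),Q(\zeta))|&\le\frac\delta2\|\zeta\|_z^3.
\label{cubic}
\end{align}
These bounds are uniform in $z$, although $g_z$ is unbounded.

Let $t(a_1,a_2,a_3)\equiv h(Q(z,a_1),Q(a_2,a_3))$. Since
$Q(a,a)=2Q(a)$, Eq.~(\ref{cubic}) says that
$|t(a,a,a)|\le\delta\|a\|_z^3$. For
$a=\sum_je^{i\alpha_j}a_j$ with $\|a_j\|_z=1$, the average of
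$e^{i(\alpha_1-\alpha_2-\alpha_3)}t(a,a,a)$ over the three phases is
$2t(a_1,a_2,a_3)$, and $\|a\|_z\le3$. Hence, for all $a_j$,
\begin{align}
|t(a_1,a_2,a_3)|&\le14\delta\|a_1\|_z\|a_2\|_z\|a_3\|_z.
\label{trilinear}
\end{align}
It follows that
\begin{align}
\|a\|_w^2&=\|a\|_z^2+2\real t(a,\zeta,a)+h[Q(\zeta,a)]
\le(1+14\delta\|\zeta\|_z)^2\|a\|_z^2.
\end{align}
By Eq.~(\ref{dist}),
$1+14\delta\|\zeta\|_z\le1+14\delta\sqrt D+7\delta^2D
\le e^{14\delta\sqrt D}$. Exchanging $z$ and $w$ then gives
\begin{align}
\left|\ln\frac{\|a\|_w}{\|a\|_z}\right|&\le14\delta\sqrt D,
&\left|\ln\frac{\det g_w}{\det g_z}\right|&\le28\nu\delta\sqrt D.
\label{metric}
\end{align}

The ellipsoid $\|\zeta\|_z\le s$ has volume $s^{2\nu}/\nu!$ under
$\pi^{-\nu}\det g_z\,d\zeta$. By Eq.~(\ref{dist}), the set
$\{w:D(z,w)\le s^2\}$ lies inside the ellipsoid of radius
$s(1+\delta s/2)$. If $\delta s\le1$, it contains the ellipsoid of
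radius $s(1-\delta s/2)$. With Eq.~(\ref{metric}), this yields
\begin{align}
\mu\{w:D(z,w)\le s^2\}&\le e^{29\nu\delta s}s^{2\nu}/\nu!
&&\textrm{for all }s,
\label{vol1}
\\
\mu\{w:D(z,w)\le s^2\}&=[1+O(\theta)]\,s^{2\nu}/\nu!
&&\textrm{for }s\le2R_2.
\label{vol2}
\end{align}
For $42\nu\delta\le1$, one has $29\nu\delta s\le s^2/8+1$, so
Eq.~(\ref{vol1}) implies
\begin{align}
\int e^{-D(z,w)/4}d\mu(w)
&\le\frac14\int_0^\infty e^{-y/4}e^{y/8+1}\frac{y^\nu}{\nu!}\,dy
\le6\cdot8^\nu.
\label{integral}
\end{align}

\paragraph{Step 2: distant points.}
The normalized kernel $e^{S(w,z)-\varphi(z)/2-\varphi(w)/2}$ has modulus
$e^{-D/2}$. By Eq.~(\ref{integral}) and the Schur test, it defines a
bounded operator on $L^2(\mu)$, and
\begin{align}
q(z)&\equiv\int_{D(z,w)>r^2/4}e^{-D(z,w)/2}|\hat f(w)|\,d\mu(w)
\end{align}
satisfies
\begin{align}
\|q\|_{L^2(\mu)}&\le6\cdot8^\nu e^{-r^2/16}\|\hat f\|_{L^2(\mu)}
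\le0.01\,\|\hat f\|_{L^2(\mu)}.
\label{far}
\end{align}

\paragraph{Step 3: comparison with a Gaussian kernel.}
Fix a center $c$. Write $E(s)\equiv\{\zeta:\|\zeta\|_c\le s\}$ and
$dm\equiv\pi^{-\nu}\det g_c\,d\zeta$. Expansion about $c$ gives
\begin{align}
S(c+\zeta',c+\zeta)&=S(c,c+\zeta)+S(c+\zeta',c)-\varphi(c)
+g_c(\zeta',\zeta)+\sigma(\zeta',\zeta),
\label{expand}
\\
\sigma(\zeta',\zeta)&\equiv h(Q(c,\zeta'),Q(\zeta))
+h(Q(\zeta'),Q(c,\zeta))+h(Q(\zeta'),Q(\zeta)).
\end{align}
In particular, $D(c,c+\zeta)=\|\zeta\|_c^2+\sigma(\zeta,\zeta)$.

If an integral kernel on $L^2$ is multiplied pointwise by an inner
product $\langle a(\zeta'),b(\zeta)\rangle$, its operator norm is
multiplied by at most $\sup|a|\sup|b|$. This follows by expanding in an
orthonormal basis and applying the Cauchy--Schwarz inequality. By
Eq.~(\ref{trilinear}), the first term of $\sigma$ equals
$g_c(\zeta',b(\zeta))$ with $\|b(\zeta)\|_c\le7\delta\|\zeta\|_c^2$. On
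$E(R_2)\times E(R_2)$ it is therefore a multiplier of norm at most
$7\theta$. The same holds for the second term, and the third has
multiplier norm at most $\delta^2R_2^4\le\theta^2$. Summing the
exponential series shows that $e^\sigma-1$ has multiplier norm
$O(\theta)$ on this set. Moreover, on $E(R_2)$,
\begin{align}
\sigma(\zeta,\zeta)&=O(\theta),
&j(\zeta)&\equiv\frac{\det g_{c+\zeta}}{\det g_c}=1+O(\theta).
\label{small}
\end{align}

Define
\begin{align}
\chi(\zeta)&\equiv e^{\varphi(c)/2-S(c,c+\zeta)-\|\zeta\|_c^2/2},
&\psi(\zeta)&\equiv\chi(\zeta)f(c+\zeta),
\end{align}
so that $|\chi(\zeta)|=e^{-\varphi(c+\zeta)/2+\sigma(\zeta,\zeta)/2}$
and $\psi e^{\|\zeta\|_c^2/2}$ is entire. Let $T_cf$ be defined like
$Tf$, with the integral restricted to $w\in c+E(R_2)$.
Equation~(\ref{expand}) gives
\begin{align}
\chi(\zeta)\,T_cf(c+\zeta)&=\int_{E(R_2)}P(\zeta,\zeta')\,
e^{\sigma(\zeta',\zeta)}\,e^{-\sigma(\zeta',\zeta')}j(\zeta')\,
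\psi(\zeta')\,dm(\zeta'),
\label{local}
\\
P(\zeta,\zeta')&\equiv
e^{g_c(\zeta',\zeta)-\|\zeta\|_c^2/2-\|\zeta'\|_c^2/2}.
\end{align}
Here $P$ is the kernel of the Bargmann projection on $L^2(m)$
\cite{bargmann}. It has operator norm one and modulus
$e^{-\|\zeta-\zeta'\|_c^2/2}$. Let $\psi_2$ be $\psi$ multiplied by the
indicator of $E(R_2)$. By the multiplier bound and Eq.~(\ref{small}),
Eq.~(\ref{local}) differs from $P\psi_2$ by
$O(\theta)\|\psi_2\|_{L^2(m)}$ in the norm of $L^2(E(R_2),m)$.

Now let $\zeta\in E(R_1)$, so that $\zeta+E(r)\subseteq E(R_2)$. As a
function of $y$, $P(\zeta,\zeta+y)\psi(\zeta+y)$ is $e^{-\|y\|_c^2}$
times an entire function whose value at $y=0$ is $\psi(\zeta)$. The
mean-value property gives
\begin{align}
\int_{E(r)}P(\zeta,\zeta+y)\psi(\zeta+y)\,dm(y)&=\gamma\psi(\zeta),
&\gamma&\equiv\int_{E(r)}e^{-\|y\|_c^2}dm(y).
\end{align}
The constant $\gamma$ does not depend on $c$, and
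$\gamma\ge1-\nu/r^2=0.99$ by Markov's inequality. The rest of
$P\psi_2$, which comes from $\|y\|_c>r$, has norm at most
$\|\psi_2\|_{L^2(m)}$ times
\begin{align}
\int_{\|y\|_c>r}e^{-\|y\|_c^2/2}dm(y)&\le4^\nu e^{-r^2/4}<0.001.
\end{align}
Use Eq.~(\ref{small}) once more to pass from $|\chi|^2dm$ to
$e^{-\varphi}d\mu$. For small enough $\theta$, the result is
\begin{align}
\int_{c+E(R_1)}|T_cf-\gamma f|^2e^{-\varphi}d\mu
&\le10^{-4}\int_{c+E(R_2)}|\hat f|^2d\mu.
\label{near}
\end{align}

\paragraph{Step 4: averaging over the center.}
If $z\in c+E(R_1)$ and $D(z,w)\le r^2/4$, then Eqs.~(\ref{dist}) and
(\ref{metric}) give $\|w-z\|_c\le[1+O(\theta)]r/2\le r$, and so
$w\in c+E(R_2)$. Hence $e^{-\varphi/2}|Tf-T_cf|\le q$ on $c+E(R_1)$.
Define
\begin{align}
Y&\equiv\max\{e^{-\varphi/2}|Tf-\gamma f|-q,\,0\},
\end{align}
which does not depend on $c$. Let $s_1\equiv R_1(1-\delta R_1/2)$ and
$s_2\equiv R_2(1+\delta R_2/2)$. Equations~(\ref{dist}) and
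(\ref{near}) imply
\begin{align}
\int_{D(c,z)\le s_1^2}Y(z)^2d\mu(z)
&\le10^{-4}\int_{D(c,z)\le s_2^2}|\hat f(z)|^2d\mu(z).
\end{align}
Integrate this against $d\mu(c)$, and use the symmetry of $D$ together
with Eq.~(\ref{vol2}). Since
$(s_2/s_1)^{2\nu}=(1+1/\nu)^{2\nu}[1+O(\theta)]\le e^2[1+O(\theta)]$,
one obtains $\|Y\|_{L^2(\mu)}\le0.03\|\hat f\|_{L^2(\mu)}$ for small
$\theta$. With Eq.~(\ref{far}),
\begin{align}
\|e^{-\varphi/2}(Tf-\gamma f)\|_{L^2(\mu)}&\le0.04\|\hat f\|_{L^2(\mu)}.
\end{align}
Let $d\lambda\equiv e^{-\varphi}d\mu$. The following integral converges
absolutely by Step 2, is real because the kernel is Hermitian, and obeys
\begin{align}
\iint f(z)^*e^{S(w,z)}f(w)\,d\lambda(w)\,d\lambda(z)
&\ge0.95\,\|\hat f\|_{L^2(\mu)}^2\ge0.
\label{form}
\end{align}

\paragraph{Step 5: the Taylor coefficients.}
The kernel $S$ is unchanged when both arguments are multiplied by the
same phase. In multi-index notation, therefore,
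\begin{align}
e^{S(w,z)}&=\sum_{k=0}^\infty\ \sum_{|\alpha|=|\alpha'|=k}
c^{(k)}_{\alpha\alpha'}\,(w^\alpha)^*z^{\alpha'}.
\end{align}
The measure $\lambda$ is invariant under $z\to e^{i\phi}z$. For $f$
homogeneous of degree $k$, averaging over $\phi$ reduces the left side
of Eq.~(\ref{form}) to
\begin{align}
&\sum_{|\alpha|=|\alpha'|=k}c^{(k)}_{\alpha\alpha'}\,y_\alpha y_{\alpha'}^*,
&y_\alpha&\equiv\int(w^\alpha)^*f(w)\,d\lambda(w).
\end{align}
The Gram matrix of the monomials is nonsingular, so $y$ is an arbitrary
vector. Every matrix $c^{(k)}$ is thus positive-semidefinite, and
$e^S\succeq0$.\hfill$\square$

\section{\label{app_proofs}Proofs of Proposition~\ref{prop_limit} and
Lemma~\ref{lem_block}}

\begin{proof}[Proof of Proposition~\ref{prop_limit}]
By Ref.~\cite[Proposition~12]{tsang21}, there are TPCP maps $\Pi$ and
$\Pi'$, independent of $\Gamma$, such that
\begin{align}
\Pi[\rho_M(\Gamma)]&=\bigoplus_{l=0}^M\binom Ml
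\left(1-\frac{\tr\Gamma}M\right)^{M-l}
\left(\frac\Gamma M\right)^{\otimes l},
&\Pi'\Pi[\rho_M(\Gamma)]&=\rho_M(\Gamma).
\label{binomial}
\end{align}
Extend $\Pi'$ by sending the sectors with $l>M$ to a fixed state. If
$\Gamma_M\to\Gamma$, then $\Pi[\rho_M(\Gamma_M)]$ converges to
$\rho(\Gamma)$ in each block, and hence in trace norm, since all the
traces are one. It follows that
$\|\Pi'[\rho(\Gamma)]-\rho_M(\Gamma_M)\|_1\to0$ as well. Given a Poisson
channel $\Phi$, the maps $\Phi_M=\Pi'\Phi\Pi$ therefore have the
required property.

Conversely, given $\Phi_M$, the maps $\Psi_M=\Pi\Phi_M\Pi'$ satisfy
$\Psi_M[\rho(\Gamma)]\to\rho[\tilde\Phi(\Gamma)]$. Each block of
$\Psi_M$ from $l$ to $m$ objects lies in a compact set. Along a diagonal
subsequence, all blocks converge to completely positive maps
$\Lambda_{lm}$, which together define a trace-nonincreasing map $\Phi$.
Dominated convergence in $l$ gives Eq.~(\ref{channel}). In particular,
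$\Phi$ preserves the trace of the faithful state $\rho(I)$, so it is
trace-preserving.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_block}]
Given (a), average the Choi operator of $\Lambda$ over the input and
output permutations. The result is positive-semidefinite, belongs to
$\mathcal A_{lm}$, and satisfies Eq.~(\ref{poly}), so it equals $C$.
Given (b), let $\Lambda$ be the map with Choi operator $C$. For (c),
observe that
\begin{align}
\sum_{j,k}c_j^*c_k\,p(U_j^\dagger U_k,X_j^\dagger X_k)
&=\tr(CW^\dagger W),
&W&\equiv\sum_jc_j\,U_j^{\otimes l}\otimes X_j^{\otimes m},
\end{align}
and that $W$ ranges over all of $\mathcal A_{lm}$. Thus (b) implies (c).
Given (c), $\tr(C\,\cdot)$ is a positive functional on
$\mathcal A_{lm}$, so $C$ is Hermitian. Taking $W$ to be the projection
onto its negative eigenspace gives $C\ge0$.
\end{proof}

\section{\label{app_example}Calculations for Example~\ref{exa_choi}}

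Let $\Omega\equiv\ket\Omega\bra\Omega$, and define the kernels
\begin{align}
\ka&\equiv\tr U^\dagger U',&\kb&\equiv\tr X^\dagger X',
&\kw&\equiv\tr[\Omega(U^\dagger U'\otimes X^\dagger X')],
&\kr&\equiv\ka\kb-t\kw.
\end{align}
The first three are positive-definite. Lemma~\ref{lem_block} translates
inequalities between operators in $\mathcal A_{lm}$ into inequalities
between kernels. Assume $1/3\le t\le9/25$. I claim that
\begin{align}
\ka^i\kb^j\kr^k&\succeq0\quad\textrm{for all }(i,j,k)\ne(0,0,1).
\label{claim}
\end{align}

\paragraph{One factor of $\kr$.}
Write $\Omega_{ij}=V_{ij}V_{ij}^\dagger$, where $V_{ij}$ inserts
$\ket\Omega$ on input $i$ and output $j$. With $l$ inputs and one
output, $V_{i1}^\dagger V_{i'1}$ is $3I$ for $i=i'$ and unitary
otherwise. Hence $\sum_i\Omega_{i1}\le(l+2)I$, that is,
\begin{align}
\ka^{l-1}\kw&\preceq\frac{l+2}l\,\ka^l\kb.
\label{one}
\end{align}
The case $l=2$ gives $\ka\kr\succeq0$. By symmetry, $\kb\kr\succeq0$.

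\paragraph{Two factors.}
The operator associated with $\kr^2$ is
\begin{align}
I-\frac t2\sum_{i,j=1}^2\Omega_{ij}
+\frac{t^2}2(\Omega_{11}\Omega_{22}+\Omega_{12}\Omega_{21}).
\end{align}
Consider the two vectors
$\ket\Omega_{11}\ket\Omega_{22}\pm\ket\Omega_{12}\ket\Omega_{21}$. They
are eigenvectors of $\sum\Omega_{ij}$ with eigenvalues $6\pm2$, and of
$\Omega_{11}\Omega_{22}+\Omega_{12}\Omega_{21}$ with eigenvalues
$9\pm3$. The resulting eigenvalues $1-4t+6t^2$ and $1-2t+3t^2$ lie in
$[1/3,1]$.

On the orthogonal complement of these vectors, the last term vanishes.
The nonzero eigenvalues of $\sum\Omega_{ij}$ there are those of the
block matrix $[V_{ij}^\dagger V_{i'j'}]$, restricted to vectors
orthogonal to $\ket\Omega$. Its blocks are $3I$ on the diagonal, $I$
when exactly one index agrees, and $0$ otherwise, so its norm is $5$.
Therefore
\begin{align}
c\,(\ka\kb)^2\preceq\kr^2&\preceq(\ka\kb)^2,
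&c&\equiv1-\frac{5t}2>0.
\end{align}

\paragraph{Three factors.}
Let $s\equiv t-1/3$. Since $\ka\kb-\kw/3\succeq0$,
\begin{align}
\kr^3&=\Big(\ka\kb-\frac\kw3\Big)\kr^2-s\kw\kr^2
\succeq(\ka\kb)^2\Big[c\,\ka\kb-\Big(\frac c3+s\Big)\kw\Big]
\succeq\Big(\frac{4c}9-\frac{5s}3\Big)(\ka\kb)^3,
\end{align}
where the last step uses Eq.~(\ref{one}) with $l=3$. The final
coefficient is nonnegative for $t\le9/25$. Every $k\ge2$ is a sum of
twos and threes, so Eq.~(\ref{claim}) follows.

\paragraph{The threshold.}
The exponential of Eq.~(\ref{scaled}) is
$\exp[\ka+\beta\kb+\kr/(3-t)]$. By Eq.~(\ref{claim}), only its part of
degrees $(1,1)$ can fail to be positive-definite. That part corresponds
to $J+\beta I$, and $\lambda_{\min}(J)=-(3t-1)/(3-t)$. This proves
Eq.~(\ref{exact}).

\paragraph{Finitely many modes.}
Let $M>3b$. For each $l\le M$, consider the polynomial
\begin{align}
\left(1-\frac{3b}M+\frac bM\tr Z\right)^{M-l}
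\big\{(1-\eta)\tr\Theta+\eta\tr[J(\Theta\otimes Z)]\big\}^l.
\label{Mpoly}
\end{align}
Its homogeneous parts give nonnegative combinations of the kernels in
Eq.~(\ref{claim}), except for the part of degrees $(1,1)$. The operator
associated with that part is a positive multiple of
\begin{align}
\left(1-\frac{3b}M\right)\eta J+\left(1-\frac1M\right)(1-\eta)bI.
\end{align}
This is positive-semidefinite for large $M$ if $b$ is strictly above the
threshold. The associated operators are then the Choi operators of
completely positive blocks $\Lambda_{lm}$. These form a channel
$\Lambda$, because Eq.~(\ref{Mpoly}) equals $(\tr\Theta)^l$ at $Z=I$.

Set $\Theta=\Gamma^\top/M$ and sum Eq.~(\ref{Mpoly}) over $l$ with the
weights $\binom Ml(1-\tr\Gamma/M)^{M-l}$. The binomial theorem gives
$[1-\tr\Gamma''/M+\tr(Z\Gamma'')/M]^M$, where $\Gamma''$ is the
intensity operator on the right of Eq.~(\ref{finiteM}). By
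Eq.~(\ref{binomial}), this is the generating function of
$\Pi[\rho_M(\Gamma'')]$. Hence $\Phi_M=\Pi'\Lambda\Pi$ satisfies
Eq.~(\ref{finiteM}).

\paragraph{A fixed object number.}
Let $t=1/2$. If a channel mapped $\tau^{\otimes k}$ to
$L_{1/2}(\tau)^{\otimes k}$ for all $\tau$, then Lemma~\ref{lem_block}
would give $\kr^k\succeq0$. Evaluate $\kr$ at the three points
$U=X=\ket1\bra{u}$ with $\ket u=\ket1$, $\ket2$, and $\ket1+\ket3$. The
entries are
\begin{align}
\kr_{11}=\kr_{22}&=\frac12,&\kr_{12}&=-\frac12,
&\kr_{13}&=0,&\kr_{23}&=-1.
\end{align}
The quadratic form of the matrix $[\kr_{ij}^k]$ vanishes on the vector
$(1,-(-1)^k,0)$, but the matrix does not annihilate this vector. It is
therefore not positive-semidefinite, and no such channel exists.

\end{document}
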